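\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{The Beurling--Helson Theorem in Several Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kahane's conjecture, recently proved by Ohrysko, says that $\log n$ is the
slowest possible growth of the Wiener norms of $e^{in\vp}$ for a non-affine
continuous map $\vp$ of the circle. This article determines the slowest growth
for continuous maps $\vp:\T^d\to\T$. If the norms are $o(\log^2 n)$, then $\vp$
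is the sum of a linear map and a function of a single character. The rate
$\log^2n$ is attained, for every $d\ge2$, by maps which depend on all $d$
variables. If $\vp$ has a strict local extremum, then the slowest growth is
$\log^d n$. No regularity beyond continuity is assumed.
\end{abstract}

\subjclass[2020]{Primary 42B05; Secondary 42A20, 43A22}
\keywords{Wiener algebra, Beurling--Helson theorem, Kahane's conjecture,
change of variables, saddle surface}

\maketitle

\section{Introduction}

The Wiener algebra $A(\T^d)$, where $\T:=\R/2\pi\Z$, consists of the continuous
functions $f$ on $\T^d$ with
\[
\|f\|_{A(\T^d)}:=\sum_{k\in\Z^d}|\widehat f(k)|<\infty .
\]
Which changes of variables act on this algebra and its weighted versions depends
on how fast the powers of a unimodular function grow in norm. The basic example
of slow growth is $\tau(t):=\operatorname{dist}(t,2\pi\Z)$, for which
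$\|e^{in\tau}\|_{A(\T)}\asymp\log n$; see \cite[Ch.~VI, \S2]{Ka70}.
For $\tau(x_1)+\cdots+\tau(x_d)$ the growth is therefore $\log^dn$.

\begin{definition}
A \emph{phase} on $\T^d$ is a function $\vp(x)=\nu\cdot x+h(x)$ on $\R^d$, where
$\nu\in\Z^d$ and $h$ is real, continuous and $2\pi\Z^d$-periodic.
Its \emph{dimension} $\dim\vp$ is the dimension of the real linear span of
$\{k\in\Z^d:\widehat h(k)\ne0\}$. For $n\in\Z$, let
\[
a_n(\vp):=\|e^{in\vp}\|_{A(\T^d)}\in[1,\infty].
\]
\end{definition}

\begin{remark}\label{basic}
\begin{enumerate}
\item[(i)] The phases are exactly the lifts of the continuous maps $\T^d\to\T$.
\item[(ii)] One has $a_{-n}(\vp)=a_n(\vp)$ and
$a_{m+n}(\vp)\le a_m(\vp)a_n(\vp)$.
\item[(iii)] By Fej\'er's theorem, $\dim\vp$ is the least number of characters
of $\T^d$ through which $h$ can be expressed. Thus $\dim\vp=0$ means that $\vp$
is affine, and $\dim\vp\le1$ means that
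\begin{equation}\label{ridge}
\vp(x)=\nu\cdot x+u(k\cdot x)\quad\text{with } \nu,k\in\Z^d
\text{ and a real } u\in C(\T).
\end{equation}
\item[(iv)] If $U$ is the convolution operator with symbol $e^{i\vp}$, then
$a_n(\vp)$ is the norm of $U^n$ on $\ell^1(\Z^d)$.
\end{enumerate}
\end{remark}

Beurling and Helson \cite{BH} proved that $a_n(\vp)=O(1)$ forces $\vp$ to be
affine. In 1962 Kahane \cite{Ka62} conjectured that, for $d=1$, the condition
$a_n(\vp)=o(\log n)$ is enough. The first quantitative result is due to Lebedev
\cite{Le12}. Konyagin and Shkredov \cite{KS} reached every power of $\log n$
below $1/22$, and Sanders \cite{Sa} every power below $1/8$. Ohrysko \cite{Oh}
then proved the conjecture, by bounding averages of $a_n(\vp)$ from below
uniformly in the position of the averaging interval.

For $d\ge2$, Lebedev \cite{Le11} obtained estimates for continuously
differentiable phases. For phases which are only continuous, the available
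method has been to restrict $\vp$ to circles and to apply a one-dimensional
theorem; see \cite[Remark~2]{Le12}. Together with \cite{Oh}, this gives the rate
$\log n$ for every non-affine phase. To our knowledge no faster rate has been
established for continuous phases in several variables. Restriction to circles
cannot supply one, since piecewise affine phases have growth $O(\log n)$ on
every circle.

The aim of this article is to solve Kahane's problem in several variables. There
are two natural ways to require that a phase involve all the variables, and so
there are two questions.
\begin{itemize}
\item How slowly can $a_n(\vp)$ grow if $\dim\vp=d$?
\item How slowly can $a_n(\vp)$ grow if $\vp$ has a strict local extremum?
\end{itemize}
For $d\ge2$, the answers are $\log^2n$ and $\log^dn$, respectively.

Section \ref{s2} states the results. Section \ref{s3} collects three estimates
for Wiener norms. Section \ref{s4} proves the lower bound at a local extremum
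by induction on the number of variables. Section \ref{s5} shows that every phase
not of the form \eqref{ridge} has such an extremum on some plane, after an
affine function is subtracted, and deduces the remaining results.

We use the following notation. The space $A(\R^m)$ consists of the functions
\begin{equation}\label{defA}
f(z)=\int_{\R^m}F(\xi)e^{i\xi\cdot z}\,d\xi,\qquad F\in L^1(\R^m),
\end{equation}
with $\|f\|_A:=\|F\|_{L^1}$. This norm is invariant under invertible affine
substitutions and under multiplication by characters. It does not increase when
a variable is frozen. The cardinality of a set $S$ is $\#S$, and $\log$ is the
natural logarithm. We write $X\lesssim Y$ for $X\le CY$ with a constant $C$, and
$X\asymp Y$ for $X\lesssim Y\lesssim X$.

\section{Main results}\label{s2}

The lower bounds come from the following local property.

\begin{definition}
Let $1\le r\le d$. A continuous function $g:\R^d\to\R$ \emph{has an $r$-cap} if
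there are an injective affine map $\iota:\R^r\to\R^d$ and an affine function
$\ell$ on $\R^r$ such that $g\circ\iota-\ell$ has a strict local extremum.
\end{definition}

\begin{theorem}\label{cap}
For every $r\ge1$ there is a constant $c_r>0$, depending only on $r$, with the
following property. Let $d\ge r$ and let $\vp$ be a phase on $\T^d$ with an
$r$-cap.
\begin{enumerate}
\item[{\rm(i)}] One has
\[
\limsup_{n\to\infty}\frac{a_n(\vp)}{\log^rn}\ge c_r .
\]
\item[{\rm(ii)}] If $a_n(\vp)$ is bounded by a polynomial in $|n|$, then, for
all sufficiently large $N$,
\[
\inf_{m\in\Z}\ \frac1N\sum_{n=m+1}^{m+N}a_n(\vp)\ge c_r\log^rN .
\]
\end{enumerate}
Moreover, there is a phase on $\T^d$ with an $r$-cap and $a_n(\vp)=O(\log^rn)$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item[(i)] For $r=1$ the logarithmic rate is due to Ohrysko \cite{Oh}. The new
cases are $r\ge2$, and their proof does not use \cite{Oh}.
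\item[(ii)] No faster rate holds for $C^1$ phases. Given $\gamma(n)\to\infty$,
Lebedev \cite[Corollary~3]{Le10} constructed a non-constant real
$g\in C^1(\T)$ with $a_n(g)=O(\gamma(n)\log n)$. By Lemma \ref{max} below,
$g$ minus a suitable affine function has a strict local maximum. Hence
$g(x_1)+\cdots+g(x_r)$ has an $r$-cap, and its growth is
$O(\gamma(n)^r\log^rn)$.
\end{enumerate}
\end{remark}

The next theorem makes no local assumption. It shows that the slowest growth
increases with the dimension of the phase only up to dimension two.

\begin{theorem}\label{dim}
Let $d\ge2$.
\begin{enumerate}
\item[{\rm(i)}] Every phase $\vp$ on $\T^d$ with $\dim\vp\ge2$ has a $2$-cap,
so that Theorem \ref{cap} applies with $r=2$. In particular, if
\[
\|e^{in\vp}\|_{A(\T^d)}=o(\log^2n)\qquad\text{as } n\to\infty,
\]
then $\vp$ has the form \eqref{ridge}.
\item[{\rm(ii)}] For every $D\in\{2,\dots,d\}$ there is a phase $\vp$ on $\T^d$
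with $\dim\vp=D$ and $a_n(\vp)=O(\log^2n)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The lower bounds concern averages and upper limits, and no bound for each
individual $n$ is asserted. Nor is it asserted that the largest order of a cap
determines the growth of a given phase.
\end{remark}

We end with the consequence for changes of variables. For $\beta\ge0$, let
$A_\beta(\T^m)$ be the space of continuous functions with
$\sum_{n\in\Z^m}|\widehat f(n)|\log^\beta(2+|n|)<\infty$.

\begin{corollary}\label{change}
Let $d\ge2$, $m\ge1$ and $\beta\ge0$. Let $\Phi:\T^d\to\T^m$ be a continuous map
such that $f\circ\Phi\in A(\T^d)$ for every $f\in A_\beta(\T^m)$.
\begin{enumerate}
\item[{\rm(i)}] If $\beta<2$, then $\Phi(x)=Bx+u(k\cdot x)$ with an integer
matrix $B$, a vector $k\in\Z^d$ and a continuous map $u:\T\to\R^m$.
\item[{\rm(ii)}] If $\beta<d$ and $\Phi$ agrees with an affine map on the
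boundary of $[-\pi,\pi]^d$, then $\Phi$ equals this map everywhere.
\end{enumerate}
Part {\rm(i)} fails for $\beta=2$, and part {\rm(ii)} fails for $\beta=d$, even
for homeomorphisms of $\T^d$.
\end{corollary}

\section{Wiener algebras}\label{s3}

This section contains two lower bounds for norms in $A(\R^m)$ and the upper
bound needed for the examples.

\subsection{Estimates by slices}

McGehee, Pigno and Smith \cite{MPS} proved the following extension of Hardy's
inequality. There is an absolute constant $C_0\ge1$ such that, for all integers
$s_1<\cdots<s_p$ and all complex numbers $b_1,\dots,b_p$,
\begin{equation}\label{mps}
\sum_{k=1}^p\frac{|b_k|}{k}\le\frac{C_0}{2\pi}\int_{-\pi}^{\pi}
\Big|\sum_{k=1}^pb_ke^{is_kt}\Big|\,dt .
\end{equation}
Working one variable at a time is a familiar device for exponential sums on
$\Z^d$; compare Petridis \cite{Pe} and Hanson \cite{Ha}. We need this version.

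\begin{lemma}\label{slice}
Let $m\ge2$, $f\in A(\R^m)$ and $\eta>0$. Let $s_1<\cdots<s_p$ be points of
$\eta\Z$, and suppose that $f(s,\cdot)\equiv0$ for every other $s\in\eta\Z$.
Then
\[
\sum_{k=1}^p\frac{\|f(s_k,\cdot)\|_{A}}{k}\le C_0\|f\|_A .
\]
\end{lemma}

\begin{proof}
After a dilation, $\eta=1$. With $F$ as in \eqref{defA}, put
$f_{\xi'}(s):=\int_\R F(t,\xi')e^{its}\,dt$. Then
$\|f(s,\cdot)\|_A=\int|f_{\xi'}(s)|\,d\xi'$. Hence, for almost every $\xi'$, the
function $f_{\xi'}$ vanishes on $\Z\setminus\{s_1,\dots,s_p\}$. For such $\xi'$,
a comparison of Fourier coefficients gives
\[
2\pi\sum_{j\in\Z}F(-t+2\pi j,\xi')=\sum_{k=1}^pf_{\xi'}(s_k)e^{is_kt}
\quad\text{for almost every } t .
\]
By \eqref{mps}, $\sum_k|f_{\xi'}(s_k)|/k\le C_0\|F(\cdot,\xi')\|_{L^1}$.
It remains to integrate in $\xi'$.
\end{proof}

\subsection{Estimates by alternating sums}

The next lemma is a variant of Paley's inequality. Its proof by polynomials of
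Rudin--Shapiro type follows Fournier \cite{Fo74,Fo79}.

\begin{lemma}\label{alt}
Let $f\in A(\R^m)$ and $z_1,\dots,z_T\in\R^m$. Suppose that $|f(z_k)|\ge1$ for
all $k$, and that
\[
f(z_{k_1}-z_{k_2}+z_{k_3}-\cdots+z_{k_l})=0
\]
whenever $l\ge3$ is odd and $k_1>k_2>\cdots>k_l$. Then $T\le e\|f\|_A^2$.
\end{lemma}

\begin{proof}
Let $u_k(\xi):=T^{-1/2}e^{i\xi\cdot z_k}\,\overline{f(z_k)}/|f(z_k)|$. Define
$P_0:=0$, $Q_0:=1$ and
\[
P_k:=P_{k-1}+u_kQ_{k-1},\qquad Q_k:=Q_{k-1}-\overline{u_k}P_{k-1}.
\]
Then $|P_k|^2+|Q_k|^2=(1+1/T)^k$, so $|P_T|\le\sqrt e$. By induction, $P_T$ is
the sum of $u_1+\cdots+u_T$ and of the products
$\pm u_{k_1}\overline{u_{k_2}}u_{k_3}\cdots u_{k_l}$ with $l\ge3$ odd and
$k_1>\cdots>k_l$. By hypothesis, these products have integral zero against the
function $F$ in \eqref{defA}. Therefore
\[
\sqrt T\le T^{-1/2}\sum_{k=1}^T|f(z_k)|=\int FP_T\le\sqrt e\,\|f\|_A .\qedhere
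\]
\end{proof}

\subsection{Piecewise affine phases}

The following bound rests on the standard computation for polyhedra; see
\cite{Li} for its counterpart for Lebesgue constants.

\begin{lemma}\label{pl}
If a phase $\vp$ on $\T^d$ is affine on each simplex of a finite triangulation
of $[-\pi,\pi]^d$, then $a_n(\vp)\lesssim\log^d(2+|n|)$.
\end{lemma}

\begin{proof}
For a simplex $\Delta$ of any dimension, let
$I_\Delta(\xi):=\int_\Delta e^{-i\xi\cdot x}\,dx$, and let $P_\Delta$ be the
orthogonal projection onto the linear space parallel to $\Delta$. If
$|P_\Delta\xi|\le1$, we use $|I_\Delta(\xi)|\lesssim1$. Otherwise we use the
divergence theorem, which bounds $|P_\Delta\xi|\,|I_\Delta(\xi)|$ by the sum of
$|I_{\Delta'}(\xi)|$ over the facets $\Delta'$ of $\Delta$. For a $d$-simplex,
induction gives
\[
|I_\Delta(\xi)|\lesssim\sum_{\Delta_1\subset\cdots\subset\Delta_d=\Delta}\
\prod_{j=1}^d\frac1{1+|P_{\Delta_j}\xi|},
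\]
where $\Delta_j$ runs over the $j$-dimensional faces. Each such chain has an
orthonormal basis $e_1,\dots,e_d$ with $|P_{\Delta_j}\xi|\ge|e_j\cdot\xi|$.
Comparing sums with integrals, we obtain
\[
\sup_{\xi\in\R^d}\sum_{|k|\le R}|I_\Delta(k-\xi)|\lesssim\log^dR,\qquad R\ge2 .
\]
The function $f:=e^{in\vp}$ is Lipschitz on $\T^d$. On each simplex it is a
unimodular constant times $e^{i\xi\cdot x}$ with $|\xi|\lesssim|n|$. Applying
the last estimate to $f$ and to $\nabla f$, we get
\[
\sum_{|k|\le R}|\widehat f(k)|\lesssim\log^dR,\qquad
\sum_{|k|\le R}|k|\,|\widehat f(k)|\lesssim|n|\log^dR .
\]
Use the first bound with $R=2+|n|$ and the second on each dyadic shell beyond
this radius. The sum is $O(\log^d(2+|n|))$.
\end{proof}

By a \emph{pyramid} in $r$ variables we mean the periodic extension of a
function $\max\{0,1-\rho^{-1}\max_j|x_j-x_j^0|\}$ whose support lies in
$(-\pi,\pi)^r$. Lemma \ref{pl} applies to every real multiple of a pyramid.

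\section{Proof of Theorem \ref{cap}}\label{s4}

A suitable average of the powers $e^{in\vp}$ produces a function concentrated
near the graph of $\vp$. We first bound the norm of any such function from
below.

\begin{definition}
Let $r\ge1$ and $L>0$. Let $v:\R^r\to\R$ be continuous, with $\min v\le0$ and
$v(x)\to\infty$ as $|x|\to\infty$. Let $G\in A(\R^r\times\R)$ have compact
support. The pair $(v,G)$ is \emph{$L$-admissible on $\R^r$} if, for all
$x\in\R^r$ and all $y\le L$,
\begin{equation}\label{adm}
G(x,y)=0\ \text{ when } y\le v(x)-1,\qquad
|G(x,y)|\ge1\ \text{ when } y=v(x).
\end{equation}
\end{definition}

Each variable will contribute one logarithm through Lemma \ref{slice}. The
difficulty is that $v$ may have an arbitrarily bad modulus of continuity, so
that nearby sublevel sets may have very different sizes. Lemma \ref{alt} shows
that this happens only at a small proportion of the levels.

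\begin{lemma}\label{ind}
Let $c:=1/(8C_0)$. There is an absolute constant $q_0\ge16$ with the following
property. Let $q\ge q_0$ and $r\ge1$ be integers, and put $M:=q^{2r-2}$. If
$(v,G)$ is $3M$-admissible on $\R^r$ and $\|G\|_A\le q^{1/8}$, then
\[
\frac1M\sum_{j=M+1}^{2M}\|G(\cdot,j)\|_A\ge(c\log q)^{r-1}.
\]
\end{lemma}

\begin{proof}
If $r=1$, then $M=1$. Since $v$ takes the value $2$, we have
$\|G(\cdot,2)\|_A\ge\sup|G(\cdot,2)|\ge1$, as required.

Let $r\ge2$, and assume the lemma for $r-1$. Put $M':=M/q^2$ and write
$x=(s,x')\in\R\times\R^{r-1}$. For $\eta>0$ and $t\in\R$, let
\[
S(t):=\Big\{s\in\eta\Z:\ \min_{x'}v(s,x')\le t\Big\},\qquad
\kappa(t):=\#S(t).
\]
These sets are finite and increase with $t$. The set $\{v<1\}$ is open and
non-empty, so we can fix $\eta$ with $\kappa(1)\ge q$. By \eqref{adm},
\begin{equation}\label{van}
G(s,x',y)=0\quad\text{if } s\in\eta\Z\setminus S(t)\text{ and }
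y\le\min\{t-1,3M\}.
\end{equation}
If $s\in S(t)$, then the intermediate value theorem gives an $x'$ with
$v(s,x')=t$. The rest of the proof has three steps.

\medskip
\textbf{Step 1)} \emph{Rapid growth of $\kappa$ is rare.}
Put $H:=qM'$ and $t_a:=M+aH$, so that $t_0=M$ and $t_q=2M$. Let
$T:=\lfloor eq^{1/4}\rfloor+1$; then $T>e\|G\|_A^2$. Call
$a\in\{0,\dots,q-1\}$ \emph{fast} if $\kappa(t_{a+1})>2^T\kappa(t_a)$. We claim
that fewer than $2T$ indices are fast.

Suppose not. Taking every second fast index, we find levels
$y_1<\cdots<y_T\le2M$ with
\[
y_{k+1}-y_k\ge2H,\qquad \kappa(y_k)>2^T\kappa(y_k-H).
\]
Choose $s_k\in S(y_k)$, successively for $k=1,\dots,T$, such that
\begin{equation}\label{avoid}
s_k-s_{k_2}+s_{k_3}-\cdots+s_{k_l}\notin S(y_k-H)
\end{equation}
whenever $l\ge3$ is odd and $k>k_2>\cdots>k_l$. This is possible, because there
are at most $2^T$ conditions on $s_k$ and each excludes at most $\kappa(y_k-H)$
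values. Next choose $x_k'$ with $v(s_k,x_k')=y_k$, and put
$z_k:=(s_k,x_k',y_k)$. Then $|G(z_k)|\ge1$.

Let $(s,x',y)=z_{k_1}-z_{k_2}+\cdots+z_{k_l}$, where $l\ge3$ is odd and
$k_1>\cdots>k_l$. By \eqref{avoid}, $s\in\eta\Z\setminus S(y_{k_1}-H)$.
Furthermore,
\[
y=y_{k_1}-(y_{k_2}-y_{k_3})-\cdots-(y_{k_{l-1}}-y_{k_l})
\le y_{k_1}-2H\le(y_{k_1}-H)-1 .
\]
Thus $G(s,x',y)=0$ by \eqref{van}. Lemma \ref{alt} now gives
$T\le e\|G\|_A^2$, a contradiction.

\medskip
\textbf{Step 2)} \emph{On many short blocks, $\kappa$ is nearly constant.}
Put $\tau_b:=M+bM'$. Call $b\in\{1,\dots,q^2-2\}$ \emph{good} if
\[
\log\frac{\kappa(\tau_{b+2})}{\kappa(\tau_{b-1})}\le q^{-1/2}.
\]
Suppose that $a$ is not fast. The $q-2$ intervals $[\tau_{b-1},\tau_{b+2}]$
with $aq+1\le b\le aq+q-2$ lie in $[t_a,t_{a+1}]$. Each interval
$[\tau_j,\tau_{j+1}]$ is contained in at most three of them. Hence
\[
\sum_{b=aq+1}^{aq+q-2}\log\frac{\kappa(\tau_{b+2})}{\kappa(\tau_{b-1})}
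\le3\log\frac{\kappa(t_{a+1})}{\kappa(t_a)}\le3T ,
\]
and at most $3Tq^{1/2}$ of these $b$ fail to be good. Recall that
$T=O(q^{1/4})$. By Step 1), if $q_0$ is a sufficiently large absolute constant,
the number of good indices is at least
\[
(q-2T)(q-2-3Tq^{1/2})\ge q^2/2 .
\]

\medskip
\textbf{Step 3)} \emph{A good block gains one logarithm.}
Fix a good $b$, and let $J_b:=\Z\cap(\tau_b,\tau_{b+1}]$. For
$s\in S(\tau_{b-1})$, the functions
\[
x'\mapsto v(s,x')-\tau_{b-1},\qquad (x',y)\mapsto G(s,x',y+\tau_{b-1})
\]
form a $3M'$-admissible pair on $\R^{r-1}$, because $\tau_{b+2}\le3M$. The
second function has norm at most $q^{1/8}$. The induction hypothesis gives
\begin{equation}\label{ih}
\frac1{M'}\sum_{j\in J_b}\|G(s,\cdot,j)\|_A\ge(c\log q)^{r-2},
\qquad s\in S(\tau_{b-1}).
\end{equation}

Enumerate $S(\tau_{b+2})$ as $\sigma_1<\cdots<\sigma_p$, and put
$p':=\kappa(\tau_{b-1})$. Then $p\ge q$, and $p-p'\le pq^{-1/2}$ since $b$ is
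good. Consequently,
\begin{equation}\label{harm}
\sum_{k:\ \sigma_k\in S(\tau_{b-1})}\frac1k
\ge\sum_{k=p-p'+1}^{p}\frac1k
\ge\log\frac{p+1}{p-p'+1}\ge\log\frac{\sqrt q}{2}\ge\frac{\log q}4 .
\end{equation}
For $j\in J_b$ we have $j\le\tau_{b+2}-1$. By \eqref{van}, Lemma \ref{slice}
applies to $G(\cdot,j)$ and yields
\[
C_0\|G(\cdot,j)\|_A\ge\sum_{k=1}^p\frac{\|G(\sigma_k,\cdot,j)\|_A}{k}.
\]
Averaging over $j\in J_b$ and using \eqref{ih} and \eqref{harm}, we obtain
\[
\frac1{M'}\sum_{j\in J_b}\|G(\cdot,j)\|_A
\ge\frac{\log q}{4C_0}(c\log q)^{r-2}=2(c\log q)^{r-1}.
\]
By Step 2), the disjoint good blocks $J_b$ cover at least half of
$\{M+1,\dots,2M\}$. This completes the induction.
\end{proof}

The vertical variable supplies the last logarithm.

\begin{proposition}\label{sep}
For every $r\ge1$ there is an $L_r$ such that the following holds. If
$L\ge L_r$, the pair $(v,G)$ is $L$-admissible on $\R^r$, and $\min v=0$, then
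\[
\|G\|_A\ge\Big(\frac{\log L}{24\,C_0\,r}\Big)^r .
\]
\end{proposition}

\begin{proof}
Let $q:=\lfloor L^{1/(2r)}\rfloor$ and $M:=q^{2r-2}$, and let $c$ be as in Lemma
\ref{ind}. If $L_r$ is large, then $q\ge q_0$, $\log q\ge(\log L)/(3r)$ and
$q^{1/8}\ge(c\log q)^r$. It suffices to prove $\|G\|_A\ge(c\log q)^r$, and for
this we may assume that $\|G\|_A\le q^{1/8}$.

Let $a\in\{1,\dots,q\}$. Since $(a+2)M\le q^{2r}\le L$, the pair formed by
$v-(a-1)M$ and $G(\cdot,\cdot+(a-1)M)$ is $3M$-admissible. By Lemma \ref{ind},
\[
\frac1M\sum_{j=aM+1}^{(a+1)M}\|G(\cdot,j)\|_A\ge(c\log q)^{r-1}.
\]
The slice $G(\cdot,j)$ vanishes for $j\le-1$, because $v\ge0$. It also vanishes
for all large $j$. Lemma \ref{slice}, applied in the last variable, gives
\[
C_0\|G\|_A\ge\sum_{j\ge0}\frac{\|G(\cdot,j)\|_A}{j+1}
\ge(c\log q)^{r-1}\sum_{a=1}^q\frac1{a+2}
\ge(c\log q)^{r-1}\,\frac{\log q}2 .
\]
Since $c\le1/(2C_0)$, the assertion follows.
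\end{proof}

\begin{proof}[Proof of Theorem \ref{cap}]
Write $a_n:=a_n(\vp)$. In Steps 1) and 2) we assume that $a_n$ is polynomially
bounded, and implicit constants depend only on $r$.

\medskip
\textbf{Step 1)} \emph{Construction of an admissible pair.}
After translating and dilating $\R^r$, and adding a constant to $\ell$, we may
assume that one of the functions $u=\pm(\vp\circ\iota-\ell)$ satisfies
\[
u(0)=0,\qquad 0<u(x)\le1\quad\text{for } 0<|x|\le2 .
\]
Put $\mu:=\min\{u(x):1\le|x|\le2\}>0$. Fix smooth functions $w$, $\psi$ and
$\chi$, with compact supports in $\{x\in\R^r:|x|<2\}$, $(-1,1)$ and $(-3,3)$,
respectively. We require $w(x)=1$ for $|x|\le1$, $\psi(0)=1$, and $\chi=1$ on
$[-2,2]$. The Fourier series of $e^{\pm in\vp}$ expresses $e^{inu}$ as a series
of characters of $\R^r$ whose coefficients have absolute sum $a_n$. Hence
\begin{equation}\label{loc}
\|we^{inu}\|_A\le\|w\|_A\,a_n .
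\end{equation}

For $R\ge1$ and $n_0\in\Z$, define
\[
G(x,y):=w(x)e^{in_0u(x)}\psi(Ru(x)-y).
\]
Let $v(x):=Ru(x)$ for $|x|\le2$, and $v(x):=Ru(2x/|x|)+|x|-2$ for $|x|>2$. Then
$v$ is continuous, tends to infinity, and has minimum $0$. Clearly $G(x,y)=0$ if
$y\le v(x)-1$. If $y=v(x)\le R\mu/2$, then $|x|<1$, and so $|G(x,y)|=1$. Thus
\eqref{adm} holds with $L=R\mu/2$.

To estimate the norm of $G$, expand
\[
\sum_{j\in\Z}\psi(R(\theta+2\pi j))=\sum_{n\in\Z}b_ne^{in\theta},\qquad
b_n=\frac1{2\pi R}\int_\R\psi(s)e^{-ins/R}\,ds .
\]
For each $J\ge0$ there is a constant $B_J$ with
\begin{equation}\label{bn}
|b_n|\le B_JR^{-1}(1+|n|/R)^{-J}.
\end{equation}
Let $|x|\le2$ and $\theta=u(x)-t$. If $|t|<3$, only the term $j=0$ in the
periodization can be non-zero. Moreover, $\chi(t)=1$ whenever
$\psi(R\theta)\ne0$. It follows that
\[
G(x,Rt)=\sum_{n\in\Z}b_n\,w(x)e^{i(n_0+n)u(x)}\,\chi(t)e^{-int}.
\]
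By \eqref{loc} and \eqref{bn}, this series converges absolutely in
$A(\R^{r+1})$. So $(v,G)$ is $(R\mu/2)$-admissible. If $R\mu/2\ge L_r$, then
Proposition \ref{sep} gives
\begin{equation}\label{weighted}
\log^r(R\mu/2)\lesssim\|G\|_A\lesssim\sum_{n\in\Z}|b_n|\,a_{n_0+n}
\qquad\text{for every } n_0\in\Z .
\end{equation}

\medskip
\textbf{Step 2)} \emph{Proof of {\rm(ii)}.}
Let $W:=\{m+1,\dots,m+N\}$, $K:=N^{-1}\sum_{n\in W}a_n$ and $R:=\sqrt N$.
Average \eqref{weighted} over those $n_0\in W$ whose distance from
$\Z\setminus W$ exceeds $N/4$. There are at least $N/2$ of them. For
$|n|\le N/4$ we have $n_0+n\in W$. For $|n|>N/4$ we use
$a_{n_0+n}\le a_{n_0}a_n$. The result is
\[
\log^r(\mu\sqrt N/2)\lesssim
K\Big(\sum_{n\in\Z}|b_n|+\sum_{|n|>N/4}|b_n|\,a_n\Big).
\]
By \eqref{bn}, the first sum is bounded by an absolute constant. In the second
sum $|n|/R\ge|n|^{1/2}/2$. So this sum tends to zero as $N\to\infty$, by
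\eqref{bn} with a large $J$. Neither sum depends on $m$. Hence
$K\gtrsim\log^rN$ for all $m$ and all $N\ge N_0(\vp)$.

\medskip
\textbf{Step 3)} \emph{Proof of {\rm(i)} and of sharpness.}
We may assume that the upper limit in (i) is finite. Since
$a_1\le a_{n+1}a_n$, all $a_n$ are then finite, and they are polynomially
bounded. Now (i) follows from (ii) with $m=0$.

Finally, a pyramid in the variables $x_1,\dots,x_r$ has an $r$-cap, and its
growth is $O(\log^rn)$ by Lemma \ref{pl}.
\end{proof}

\section{Proofs of Theorem \ref{dim} and Corollary \ref{change}}\label{s5}

Subsection \ref{s51} describes the periodic functions of two variables which
have no $2$-cap. Subsections \ref{s52} and \ref{s53} apply this description.

\subsection{Existence of caps}\label{s51}

A cap exists as soon as the maximum principle fails.

\begin{lemma}\label{max}
Let $g$ be real and continuous on $\R^r$, and let $K\subset\R^r$ be compact and
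non-empty. If $\max_Kg>\max_{\partial K}g$, then $g-\ell$ has a strict local
maximum for some affine function $\ell$.
\end{lemma}

\begin{proof}
For small $\ve>0$, the function $g(x)+\ve|x|^2$ attains its maximum over $K$ at
an interior point $x_0$. For $x\in K$, this means that
\[
g(x)+2\ve\,x_0\cdot(x-x_0)\le g(x_0)-\ve|x-x_0|^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{poly}
Let $g:\R^2\to\R$ be continuous and have no $2$-cap. Let $\Delta$ be a
non-degenerate triangle or rectangle. If $g\le\lambda$ on one side of $\Delta$
and $g<\lambda$ on the other closed sides, then $g<\lambda$ in the interior of
$\Delta$.
\end{lemma}

\begin{proof}
Let $\ell$ be an affine function which vanishes on the exceptional side and is
positive in the interior. For small $\ve>0$, we have $g+\ve\ell\le\lambda$ on
$\partial\Delta$. By Lemma \ref{max}, the same holds on $\Delta$.
\end{proof}

The next statement is the periodic case of Bernstein's theorem on entire saddle
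graphs \cite{Be}, which Adel'son-Vel'skii \cite{AV} extended to continuous
functions. Periodicity allows a short proof.

\begin{proposition}\label{bern}
Let $h:\R^2\to\R$ be continuous and $2\pi\Z^2$-periodic. If $h$ has no $2$-cap,
then $h$ is constant along all lines in some fixed direction.
\end{proposition}

\begin{proof}
We may assume that $h$ is not constant.

\medskip
\textbf{Step 1)} \emph{The function $h$ is constant on some rational line.}
Let $\lambda:=\max h$, and let $W$ be a component of $\{h<\lambda\}$. Then
$h=\lambda$ on $\partial W$. By Lemma \ref{max} applied to $-h$, the set $W$ is
unbounded.

We claim that $W$ is convex. Any two points of $W$ are joined by a polygonal
path in $W$. So it suffices to show that $[P,Q]\cup[Q,P']\subset W$ implies
$[P,P']\subset W$. This is clear for collinear points. Otherwise, prolong the
two segments slightly beyond $P$ and $P'$ within $W$. Lemma \ref{poly} shows
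that $h<\lambda$ in the interior of the triangle which they span. This interior
contains the open segment $(P,P')$, and the claim follows.

An unbounded open convex set has infinite area. Hence $W$ meets $W+\omega$ for
some non-zero $\omega\in2\pi\Z^2$. Both sets are components of $\{h<\lambda\}$,
so they coincide. By convexity, $W+\R\omega=W$. Since $W\ne\R^2$, its boundary
contains a line parallel to $\omega$, and $h=\lambda$ on this line.

\medskip
\textbf{Step 2)} \emph{The function $h$ is constant on all parallel lines.}
Choose linear coordinates in which $\omega=(1,0)$. Let $E$ be the set of all
$x_2$ for which $h(\cdot,x_2)$ is constant. It is closed. By Step 1) and
periodicity, it is unbounded from above and from below.

Suppose that $(\alpha,\beta)$ is a component of $\R\setminus E$. Subtracting an
affine function of $x_2$ from $h$, we get a function $g$ without a $2$-cap which
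vanishes on the lines $x_2=\alpha$ and $x_2=\beta$. It is $1$-periodic in $x_1$
and does not vanish identically between these lines. After a change of sign, its
maximum $\lambda'$ over $\R\times[\alpha,\beta]$ is positive. Let
$\gamma\in(\alpha,\beta)$ be the largest second coordinate of a point of this
strip at which $g=\lambda'$.

Since $\gamma\notin E$, there is an $s$ with $g(s,\gamma)<\lambda'$. For small
$\ve>0$, consider the rectangle $[s,s+1]\times[\gamma-\ve,\gamma+\ve]$. We have
$g\le\lambda'$ on its lower side and $g<\lambda'$ on its other three sides. By
periodicity, $g=\lambda'$ at an interior point with second coordinate $\gamma$.
This contradicts Lemma \ref{poly}. Thus $E=\R$.
\end{proof}

\subsection{Proof of Theorem \ref{dim}}\label{s52}

\textbf{Step 1)} \emph{Proof of {\rm(i)}.}
Write $\vp(x)=\nu\cdot x+h(x)$. There are linearly independent $k,k'\in\Z^d$
with $\widehat h(k)\ne0$ and $\widehat h(k')\ne0$. Choose a trigonometric
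polynomial $P$ with
\[
2\|h-P\|_\infty<\min\{|\widehat h(k)|,|\widehat h(k')|\}.
\]
Choose $p\in\Z^d$ such that $j\mapsto j\cdot p$ is injective on the finite set
consisting of $0$, $k$, $k'$ and the frequencies of $P$. Put
\[
p':=(k\cdot p)k'-(k'\cdot p)k\ne0,\qquad \Pi j:=(j\cdot p,\,j\cdot p').
\]
Then $\det(\Pi k,\Pi k')=|p'|^2\ne0$. In particular, $p$ and $p'$ are linearly
independent.

Define $h_0(s,t):=h(sp+tp')$ and $P_0(s,t):=P(sp+tp')$. By the choice of $p$,
we have $\widehat{P_0}(\Pi k)=\widehat P(k)$. Therefore
\[
|\widehat{h_0}(\Pi k)-\widehat h(k)|\le2\|h-P\|_\infty<|\widehat h(k)| ,
\]
and so $\widehat{h_0}(\Pi k)\ne0$. Likewise $\widehat{h_0}(\Pi k')\ne0$. If
$h_0$ were constant along some direction, all its frequencies would be
orthogonal to that direction. This is not the case. By Proposition \ref{bern},
$h_0$ has a $2$-cap, and hence so does $\vp$. The last assertion of (i) follows
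from Theorem \ref{cap}(i) and Remark \ref{basic}(iii).

\medskip
\textbf{Step 2)} \emph{Proof of {\rm(ii)}.}
Take pyramids $g_2,\dots,g_D$ in two variables whose supports have pairwise
disjoint projections onto the first axis. Put
\[
\vp(x):=\sum_{j=2}^Dg_j(x_1,x_j).
\]
The summands have disjoint supports. Hence
\[
e^{in\vp(x)}-1=\sum_{j=2}^D\big(e^{ing_j(x_1,x_j)}-1\big),
\]
and Lemma \ref{pl} gives $a_n(\vp)=O(\log^2n)$.

Clearly $\dim\vp\le D$. If $\dim\vp<D$, then $\vp$ is constant along some
non-zero $\omega\in\R^D\times\{0\}$. Near a point where $(x_1,x_j)$ is the apex
of $g_j$, we have $\vp(x)=g_j(x_1,x_j)$. The apex is a strict local maximum of
$g_j$, so $\omega_1=\omega_j=0$. This holds for every $j\in\{2,\dots,D\}$, and
thus $\omega=0$, a contradiction. \qed

\subsection{Proof of Corollary \ref{change}}\label{s53}

Lift $\Phi$ to $\Phi(x)=Bx+h(x)$, where $B$ is an integer matrix and
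$h:\R^d\to\R^m$ is continuous and periodic. By the closed graph theorem,
composition with $\Phi$ is bounded from $A_\beta(\T^m)$ to $A(\T^d)$. Testing on
characters, we find that
\begin{equation}\label{cg}
a_n(p\cdot\Phi)=O(\log^\beta n)\qquad\text{for every fixed } p\in\Z^m .
\end{equation}

Let $\beta<2$. Suppose that $\widehat h(k)\ne0$ and $\widehat h(k')\ne0$ for
linearly independent $k$ and $k'$. The group $\Z^m$ is not the union of two
proper subgroups. So there is a $p\in\Z^m$ with $p\cdot\widehat h(k)\ne0$ and
$p\cdot\widehat h(k')\ne0$. Then $\dim(p\cdot\Phi)\ge2$, which contradicts
\eqref{cg} and Theorem \ref{dim}(i). Thus all frequencies of $h$ are integer
multiples of one vector, and (i) follows from Fej\'er's theorem.

Under the assumptions of (ii), consider the difference between the lifts of
$\Phi$ and of the affine map. On the boundary of $[-\pi,\pi]^d$ it takes values
in $2\pi\Z^m$. This boundary is connected, so the difference is constant there.
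If it were not constant on the whole cube, Lemma \ref{max} would give a $d$-cap
for one of the components of $\Phi$. For $\beta<d$, this contradicts \eqref{cg}
and Theorem \ref{cap}(i).

For sharpness, let $g$ be a pyramid in $x_1,\dots,x_r$, and put
\[
\Phi(x):=(x_1+\ve g(x),x_2,\dots,x_d).
\]
For small $\ve>0$ this is a homeomorphism of $\T^d$. By Lemma \ref{pl},
\[
\|e^{in\cdot\Phi}\|_{A(\T^d)}=a_{n_1}(\ve g)\lesssim\log^r(2+|n|),
\qquad n\in\Z^d .
\]
So composition with $\Phi$ maps $A_r(\T^d)$ into $A(\T^d)$. The choices $r=2$
and $r=d$ give the two counterexamples. \qed

\end{document}
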